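\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\Mznb}{\overline{\mathrm{M}}_{0,n}}
\newcommand{\Mzn}{\mathrm{M}_{0,n}}
\newcommand{\Cut}{\mathrm{Cut}}
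\newcommand{\ty}[1]{\langle #1\rangle}

\begin{document}

\title[Structure of extremal assignments]{Extremal assignments: exchange rules, enumeration, and toric embeddings of $\Mznb(Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smyth's stable modular compactifications of the moduli space of pointed curves are indexed by extremal assignments. Moon, Summers, von Albade and Xie described those of genus zero as unions of atomic ones. We give a bijective classification in every genus, by three exchange rules on trivalent vertices. In genus zero we obtain an asymptotic formula for the number of modular compactifications, and we show that it is EXPTIME-complete to decide whether given vertices lie in an extremal assignment. We prove the conjecture of those authors that every $\Mznb(Z)$ is a variety: it is normal, has rational singularities, and is closed in an explicit toric variety. Finally, we determine which of the smooth models are projective.
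\end{abstract}

\maketitle

\section{Introduction}

Many questions on the moduli space $\Mznb$ of stable pointed rational curves reduce to questions on labeled trees. One of them is the classification of modular compactifications of $\Mzn$. Smyth \cite{Smy13} showed that each of these is obtained by contracting components of stable curves according to an \emph{extremal assignment}. This is a choice of a set of vertices $Z(G)$ in every stable graph $G$ of genus $g$ with $n$ labels, such that:
\begin{enumerate}
\item[(Z1)] $Z(G)\ne V(G)$;
\item[(Z2)] $Z(G)$ is invariant under the automorphisms of $G$;
\item[(Z3)] for a contraction $G\rightsquigarrow G'$, a vertex $v'$ is in $Z(G')$ if and only if all vertices over $v'$ are in $Z(G)$.
\end{enumerate}
In genus zero the compactification $\Mznb(Z)$ is a proper algebraic space, with a birational contraction $\pi_Z:\Mznb\to\Mznb(Z)$.

Moon, Summers, von Albade and Xie \cite{MSvAX18} studied these contractions combinatorially. The purpose of this paper is to strengthen their structure theorem and to settle several of the problems that they left open.

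\subsection{Structure theorem in every genus}

By \cite[Theorem 1.2]{MSvAX18}, an extremal assignment of genus zero is a union of atomic assignments indexed by set partitions. Such a union is extremal exactly when a condition on the coarsenings of every pair of these partitions holds. The number of atoms needed can be superexponential in $n$ (Example \ref{ex:even}). In arbitrary genus, Blankers and Bozlee \cite[Lemma 4.15]{BB24} classified the assignments supported on rational tails.

We classify all extremal assignments, using only trivalent vertices. Their \emph{types} are listed in Definition \ref{def:types}. In genus zero a type is a \emph{tripartition} $A|B|C$, that is, a partition of $[n]$ into three blocks. We write $AB$ for $A\cup B$.

\begin{theorem}\label{thm:structure}
Let $2g-2+n>0$. Restriction to trivalent vertices is a bijection from the extremal assignments of genus $g$ and order $n$ to the proper subsets of the set of types that obey the exchange rules \textup{(E1)--(E3)} of Section \ref{sec:structure}.

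In particular, the extremal assignments of genus zero correspond to the proper subsets $\cT$ of the set of tripartitions such that, for every partition $A|B|C|D$ of $[n]$,
\begin{equation}\tag{E}\label{eq:E}
A|B|CD\in\cT\ \text{ and }\ AB|C|D\in\cT\quad\Longrightarrow\quad A|C|BD\in\cT.
\end{equation}
\end{theorem}

\subsection{The smallest extremal assignment}

The structure theorem of \cite{MSvAX18} was designed to answer the following question.

\begin{question}[{\cite[Question 1.1]{MSvAX18}}]\label{que:main}
Suppose that some vertices of stable $n$-labeled trees are given.
\begin{enumerate}
\item Does some extremal assignment contain all of them?
\item If so, does the smallest one contain a further given vertex?
\end{enumerate}
\end{question}

Theorem \ref{thm:structure} gives an answer in exponential time. We show that no structure theorem can give an answer in polynomial time.

\begin{theorem}\label{thm:complexity}
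Both parts of Question \ref{que:main} can be decided in time $4^n$ times a polynomial in the size of the input. Both are EXPTIME-complete.
\end{theorem}

By the time hierarchy theorem, the resulting lower bound is unconditional.

\subsection{Counting modular compactifications}

Let $N_{g,n}$ be the number of extremal assignments. Let $E_n$ be the number of spaces $\Mznb(Z)$, up to isomorphisms that are the identity on $\Mzn$. The counts in \cite[Section 5]{MSvAX18} concern $n=5$, where there are $76$ equivalence classes and $N_{0,5}>2^{15}$. Let $b_n$ be the number of tripartitions whose blocks all have size less than $n/2$. Explicitly,
\[
b_n=\frac{3^{n-1}-2^n+1}{2}-\sum_{1\le k\le n/2}\binom nk(2^{k-1}-1).
\]

\begin{theorem}\label{thm:count}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item $N_{0,n}=(1+o(1))\,2^{b_n+e_n}$, where $e_n=0$ for odd $n$ and $e_n=2^{n/2-2}\binom{n}{n/2}$ for even $n$. For almost every $Z$ the map $\pi_Z$ is an isomorphism.
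\item $\log_2E_n=3^n/18+O(8^{n/2})$.
\item For fixed $g$, $\log_2N_{g,n}=\binom{g+2}{2}3^n/6+O(8^{n/2})$.
\end{enumerate}
\end{theorem}

\subsection{Varieties and toric embeddings}

It is conjectured in \cite[Conjecture 11.7]{MSvAX18} that $\Mznb(Z)$ is always a variety, and this is proved there for smooth assignments. Normality is left open in \cite[Remark 10.2]{MSvAX18}. We prove the conjecture in a stronger form.

\begin{theorem}\label{thm:variety}
Let $Z$ be any extremal assignment of genus zero.
\begin{enumerate}
\item $\Mznb(Z)$ is a normal proper variety with rational singularities. Any two of its points lie in a common affine open set.
\item The cones $\sigma_C$ of Definition \ref{def:cuts}, for $C\in\Mznb(Z)$, and their faces form a fan $\Sigma_Z$. The space $\Mznb(Z)$ is the closure of $\Mzn$ in the toric variety $X(\Sigma_Z)$.
\end{enumerate}
\end{theorem}

For the Kontsevich--Boggi compactification, normality and rational singularities are due to Polishchuk and Rains \cite{PR24}. Our normality statement is a short deduction from theirs. For the empty assignment, part (2) is the embedding of Tevelev \cite{Tev07} and of Gibney and Maclagan \cite{GM10}. See \cite{Fry22} for related embeddings of some smooth models. By W\l odarczyk \cite{Wlo93}, the two-point property in (1) characterizes the normal varieties that embed in some toric variety; we construct the fan directly.

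\subsection{Projectivity}

If a smooth assignment is contained in a weight assignment, then its model is projective \cite[Corollary 7.13]{MSvAX18}. We prove the converse.

\begin{theorem}\label{thm:projective}
\begin{enumerate}
\item For a smooth extremal assignment $Z$, the variety $\Mznb(Z)$ is projective if and only if $Z$ is contained in a weight assignment.
\item At most $2^{n2^n}$ of the $E_n$ models are projective. Thus almost none of them is.
\end{enumerate}
\end{theorem}

Every smooth model comes from a smooth assignment \cite[Theorem 7.8]{MSvAX18}, so (1) decides projectivity for all smooth models. We do not obtain a projectivity criterion for singular models, and for $E_n$ we determine only the asymptotics of the logarithm.

\subsection{Structure of the paper}

Section \ref{sec:prelim} recalls $Z$-stable curves. Sections \ref{sec:structure}, \ref{sec:complexity} and \ref{sec:count} are combinatorial, and contain the proofs of Theorems \ref{thm:structure}, \ref{thm:complexity} and \ref{thm:count}. Theorem \ref{thm:variety} is proved in Sections \ref{sec:normal} and \ref{sec:toric}, and Theorem \ref{thm:projective} in Section \ref{sec:projective}.

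\subsection*{Notation}

\begin{itemize}
\item We work over $\CC$. The genus is zero unless stated otherwise.
\item A \emph{$k$-partition} is a partition of $[n]=\{1,\dots,n\}$ into $k$ blocks. The \emph{complete} partition consists of singletons.
\item $D_I$ is the boundary divisor of $I\subset[n]$, and $F_{A,B,C,D}$ is an F-curve.
\item Numbering in \cite{MSvAX18} refers to the arXiv version.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Assigned partitions}

The branches at a vertex $v$ of a stable tree define a partition of $[n]$ with at least three blocks. Contract all edges not adjacent to $v$. By (Z3), whether $v\in Z(G)$ depends only on this partition. We call the partition \emph{assigned} if $v\in Z(G)$. The complete partition is never assigned.

Two assignments are \emph{equivalent} if they assign the same partitions with at least four blocks. This restates \cite[Definition 3.14]{MSvAX18}, which allows them to differ in isolated trivalent vertices.

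An assignment is \emph{smooth} if each assigned vertex lies in a tail all of whose vertices are assigned. Given rational numbers $0<a_i\le1$ with $\sum a_i>2$, the \emph{weight assignment} selects the vertices of all tails of weight at most $1$. Its model is Hassett's space \cite{Has03}.

\subsection{$Z$-stable curves}

Let $\cU_{0,n}$ be the stack of reduced connected proper curves of arithmetic genus zero with $n$ arbitrary marked points $p_i$. It is irreducible, and its members are trees of projective lines whose singularities are unions of coordinate axes. The space $\Mznb(Z)$ is an open substack of $\cU_{0,n}$ \cite[Section 1.2.3]{Smy13}. The surjective morphism $\pi_Z$ contracts each connected component of the assigned subcurve to a point \cite[Proposition 3.9]{MSvAX18}.

Call a point \emph{distinguished} if it is marked or singular. Let $C\in\cU_{0,n}$ have at least three distinguished points on each component.
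\begin{itemize}
\item For a component $E$, let $r_E:C\to E$ be the retraction. Let $P_E$ be the partition of $[n]$ by the values $r_E(p_i)$.
\item For a distinguished point $x$, let $P_x$ consist of the singletons $\{i\}$ with $p_i=x$ and the label sets of the connected components of $C\setminus x$.
\end{itemize}
Then $C$ is $Z$-stable if and only if no $P_E$ is assigned and every $P_x$ with at least three blocks is assigned. In that case the reduced fiber of $\pi_Z$ over $C$ is
\[
F_C=\prod_{|P_x|\ge3}\Mb_{0,P_x}.
\]
Let $G_C$ be the dual tree of a general point of $F_C$. Its vertices are the components $E$ and the points $x$ with $|P_x|\ge3$. No two vertices of the second kind are adjacent. The curve $F_{A,B,C,D}$ is contracted by $\pi_Z$ exactly when $A|B|C|D$ is assigned.

\section{Structure theorem for extremal assignments}\label{sec:structure}

A \emph{piece} is a pair $(h,I)\ne(0,\emptyset)$, where $0\le h\le g$ and $I\subset[n]$. We add pieces by adding genera and taking disjoint unions of labels. Put $\omega=(g,[n])$. Valence counts legs, and a \emph{trivalent} vertex is required to have genus zero. A graph is trivalent if all its vertices are.

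\begin{definition}\label{def:types}
Let $v$ be a trivalent vertex of a stable graph. Delete the point $v$ from the graph, regarded as a topological space. The \emph{type} of $v$ is:
\begin{enumerate}
\item the unordered triple $\ty{\alpha,\beta,\gamma}$, if there are three components and their genera and labels are the pieces $\alpha,\beta,\gamma$;
\item $\ty{\alpha}$, if there are two components and $\alpha$ is the piece of the one containing a single half-edge of $v$;
\item $\ty{\,}$, if there is one component.
\end{enumerate}
\end{definition}

The types that occur are all $\ty{\alpha,\beta,\gamma}$ with $\alpha+\beta+\gamma=\omega$, all $\ty{\alpha}$ with $\alpha$ of genus less than $g$, and $\ty{\,}$ if $g\ge2$. The \emph{exchange rules} for a set $\cT$ of types are the following.
\begin{enumerate}
\item[(E1)] If $\alpha+\beta+\gamma+\delta=\omega$, then
\[
\ty{\alpha,\beta,\gamma+\delta},\ \ty{\alpha+\beta,\gamma,\delta}\in\cT\iff
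\ty{\alpha,\gamma,\beta+\delta},\ \ty{\alpha+\gamma,\beta,\delta}\in\cT.
\]
\item[(E2)] If $\alpha+\beta+\gamma=\omega$ and $\gamma$ has positive genus, then
\[
\ty{\alpha,\beta,\gamma},\ \ty{\alpha+\beta}\in\cT\iff\ty{\alpha},\ \ty{\beta}\in\cT.
\]
\item[(E3)] If $\alpha+\beta=\omega$ and both pieces have positive genus, then
\[
\ty{\alpha},\ \ty{\beta}\in\cT\iff\ty{\,}\in\cT.
\]
\end{enumerate}
In genus zero only (E1) occurs. After permuting the blocks it is equivalent to \eqref{eq:E}.

A \emph{Whitehead move} contracts a non-loop edge of a trivalent graph and then resolves the resulting $4$-valent vertex in another way. Any two connected trivalent graphs with the same genus and the same labeled legs are joined by Whitehead moves \cite{HT80,Cap12}.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
\textsf{Step 1.} The meaning of the rules.

Let $w$ be a $4$-valent vertex of genus zero. It has three resolutions into two trivalent vertices. Deleting $w$ distributes its half-edges among components in one of five patterns.

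For the pattern $1+1+1+1$, the resolutions have the pairs of types in (E1). For $2+1+1$, one resolution has the types on the left of (E2), and the other two have those on the right. For $2+2$, one resolution has the types on the left of (E3), and the other two have two vertices of type $\ty{\,}$. For $3+1$ and $4$, all three resolutions have the same types. Every instance of a rule arises from some $w$.

The rules therefore say exactly this: if both vertices of one resolution of $w$ have types in $\cT$, then the same holds for every resolution.

\textsf{Step 2.} From $Z$ to $\cT$.

Contracting all edges not adjacent to a trivalent vertex $v$ gives a graph with a chosen vertex, and this pair is determined by the type of $v$. By (Z2) and (Z3), whether $v$ is assigned depends only on its type. Let $\cT$ be the set of assigned types. It obeys the rules by (Z3) and Step 1, and it is proper by (Z1). Every stable graph is a contraction of a trivalent one, so $\cT$ determines $Z$.

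\textsf{Step 3.} From $\cT$ to $Z$.

Let $\cT$ be proper and obey the rules. For a vertex $v$ of $G$, replace $v$ by a trivalent graph of the same genus, whose legs are the half-edges of $v$. Declare $v$ assigned if all the new vertices have types in $\cT$.

A Whitehead move changes only the types of the two vertices involved. By Step 1 and the connectivity theorem, the definition does not depend on the chosen trivalent graph. This gives (Z2). It also gives (Z3), since resolving all vertices over $v'$ is one way to resolve $v'$.

If $Z(G)=V(G)$ for some $G$, then the graph with one vertex and no edges is assigned. So is every vertex of every trivalent graph, and hence $\cT$ contains every type. This contradiction proves (Z1). The two constructions are inverse to each other.
\end{proof}

From now on the genus is zero. The tripartitions that occur in the trivalent resolutions of a vertex are exactly the $3$-block coarsenings of its partition. We obtain the following.

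\begin{corollary}\label{cor:coarsen}
A partition is assigned if and only if all its $3$-block coarsenings lie in $\cT$. A partition with at least four blocks is assigned if and only if all its $4$-block coarsenings are. In particular, two assignments are equivalent if and only if they assign the same $4$-partitions.
\end{corollary}

\begin{example}\label{ex:even}
Let $n\ge6$ be even. The tripartitions into blocks of even size satisfy \eqref{eq:E}. The finest assigned partitions are the $(n-1)!!$ perfect matchings. A description by atomic assignments has to list all of them.
\end{example}

We will also use the following reformulation of \cite[Theorem 1.2]{MSvAX18}. Suppose that $\emptyset\ne X\ne[n]$ is a union of blocks of both $P$ and $Q$. The \emph{crossover} along $X$ consists of the blocks of $P$ inside $X$ and the blocks of $Q$ outside $X$. We consider only crossovers with at least three blocks.

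\begin{lemma}\label{lem:crossover}
Let $\cF$ be a family of partitions with at least three blocks, and let $\overline\cF$ be its closure under crossovers. Some extremal assignment contains $\cF$ if and only if the complete partition is not in $\overline\cF$. In that case, the smallest one assigns exactly the coarsenings of members of $\overline\cF$ with at least three blocks.
\end{lemma}

\begin{proof}
Coarsenings of assigned partitions are assigned, by Corollary \ref{cor:coarsen}. A crossover of assigned partitions $P,Q$ is either a coarsening of one of them, or is obtained by contracting the edge between two vertices whose partitions are coarsenings of $P$ and $Q$. So it is assigned.

Conversely, if the partitions of two adjacent vertices are coarsenings of $P$ and $Q$, then contracting the edge between them gives a coarsening of a crossover. Hence the coarsenings of $\overline\cF$ satisfy (Z3). They satisfy (Z1) unless the complete partition is among them.
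\end{proof}

\section{Complexity of finding the smallest assignment}\label{sec:complexity}

\begin{algorithmfree}
\end{algorithmfree}
\begin{proof}[Proof of Theorem \ref{thm:complexity}]
For the upper bound, list the $3$-block coarsenings of the given partitions and close this set under \eqref{eq:E}. Whenever a tripartition is added, inspect the $4$-partitions that refine it. Each $4$-partition is inspected at most six times. An extension exists if and only if the resulting set is proper, and Corollary \ref{cor:coarsen} then answers part (2).

For hardness, we use crossovers to simulate an alternating machine.

\textsf{Step 1.} Inference systems.

Consider \emph{atoms} $(q,x)\in Q\times\{0,1\}^m$, where $Q$ is a finite set, and a list of rules of two kinds:
\begin{enumerate}
\item[(i)] $(q,x)\wedge(q',x)\Rightarrow(q'',x)$ for all $x$;
\item[(ii)] $(q,x)\Leftrightarrow(q',x+e_u)$ for all $x$ with $x_u=0$, where $e_u$ is a unit vector.
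\end{enumerate}
It is EXPTIME-hard to decide whether a given atom $(q_*,0)$ can be derived from a given atom $(q_0,0)$.

Indeed, alternating polynomial space equals EXPTIME \cite{CKS81}. Take a machine that begins by writing its input and erases its tape before accepting. Store the tape in $x$, store the state and head position in $q$, and let an atom assert that this configuration is accepting. Branching is expressed by (i). Reading and writing are expressed by one-way rules that flip a bit from a specified value. Such a rule is obtained from a rule (ii) between two new elements of $Q$, preceded and followed by a rule (i) with $q=q'$. In particular, we may assume that the pairs $\{q,q'\}$ in the rules (ii) are disjoint sets of size two.

\textsf{Step 2.} Moves and swaps.

Let $V$ consist of the variables $x_1,\dots,x_m$, two \emph{flags} $L,R$, and three variables $z_1,z_2,z_3$. We construct a simple graph whose edges are directed and labeled by variables. A \emph{configuration} is a vertex together with values of all the variables. A \emph{move} goes along an edge and changes its variable from $0$ to $1$, or goes backwards and changes it from $1$ to $0$. If two configurations differ only in the flags, a \emph{swap} produces the configuration that takes $L$ from one and $R$ from the other.

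Start with the vertex set $Q$ and one edge for each rule (ii). For each rule (i), add a vertex $r$ and paths with new interior vertices from $q$, $q'$ and $q''$ to $r$. Label and direct them so that along them the flags $LR$ run through
\[
00,10,11,10;\qquad 00,01,11,01;\qquad 00,10,11,
\]
respectively. Regard an atom as a configuration with flags $00$ and $z=0$.

Let $\cS_0$ consist of the configurations joined by moves either to a derivable atom, or to some $(r,x,00)$ with $z=0$ for which both premises $(q,x)$ and $(q',x)$ are derivable. Each path changes both flags, so it can be crossed only with the listed values. Consequently $\cS_0$ has the following properties.
\begin{itemize}
\item At a vertex of $Q$, its members are the derivable atoms.
\item At an interior vertex of a path, the flag changed by the edge of that path at $r$ always has its listed value.
\item At $r$, for given $x$, the flags $10$, $01$, $11$ occur exactly when $(q,x)$, $(q',x)$, $(q'',x)$ respectively are derivable. The flags $00$ occur exactly when both premises are.
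\end{itemize}
So $\cS_0$ is closed under swaps. By induction on derivations, it is the set generated from $(q_0,0)$ by moves and swaps. Let $\cS$ be the union of $\cS_0$ and all configurations with $z\ne0$. It too is closed under moves and swaps.

\textsf{Step 3.} States.

A \emph{cell} is a subset of $V$ of size one or two, other than $\{L,R\}$. A \emph{content} of a cell is a vertex, called the \emph{stamp}, together with values of the variables in the cell. Thus a configuration restricts to a content of each cell.

For each edge $e$ with variable $u$, order the cells so that $\{u\}$ is first and $\{u,z_1\}$ is last. A \emph{position} is a vertex, or a pair $(e,j)$ with $j$ positive and less than the number of cells. A \emph{place} is a position, or a cell with a content. A \emph{state} is a set of places of one of two forms:
\begin{itemize}
\item a vertex $q$, with the restrictions of one configuration at $q$ to all cells;
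\item a position $(e,j)$, with the restrictions of the head of a move along $e$ to the first $j$ cells, and of its tail to the remaining cells.
\end{itemize}
These one or two configurations are the \emph{ends} of the state. A move is thereby broken into a chain of states, in which neighbors differ in the position and in one cell.

Call the following sets of places \emph{constraints}:
\begin{enumerate}
\item[(a)] the set of all positions, and, for each cell, the set of all its contents;
\item[(b)] for each cell $c$ and vertex $q$: the contents of $c$ with stamp $q$, and the positions that prescribe a different stamp for $c$;
\item[(c)] for each cell $c$ of size two and each $u\in c$: the contents of $c$ with $u=1$, the contents of $\{u\}$ with $u=0$, and the positions $(e,j)$ such that $e$ has variable $u$ and $c$ is not among the first $j$ cells.
\end{enumerate}
Every state meets each constraint exactly once. Conversely, a set of places with this property is a state. By (a) it has one position and one content for each cell, and by (b) the stamps are correct. By (c), all copies of a variable agree, except for the variable $u$ of $e$ when the position is $(e,j)$. For that variable, (c) applied to the last cell gives $u=1$ in $\{u\}$. It then gives $u=1$ exactly in those cells containing $u$ that are among the first $j$.

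\textsf{Step 4.} Partitions.

The labels will be copies of constraints. Take two copies of every constraint, forming sets $U$ and $U'$. Add \emph{special} labels: two more copies $a,a'$ of the set of all positions, and one more copy $b_c$ of the set of all contents of each cell $c$. The block of a place is the set of labels that contain it. By Step 3, the blocks of a state $s$ partition the labels.

Let $s_*$ be the state of the atom $(q_*,0)$. Define $P(s)$ to be the partition just described, with one change: from the block of each place of $s\cap s_*$, the special labels are split off as singletons.

The crossovers of $P(s)$ and $P(s')$ are the partitions $P(s'')$ for the states $s''\subset s\cup s'$. Indeed, in a crossover, the blocks that meet $U$ come from a set of places meeting each constraint once, that is, from a state $s''$. The remaining blocks are special singletons, so the crossover is $P(s'')$. Conversely, given $s''\ne s,s'$, cross along the union of the full blocks of the places in $s''\cap s$.

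Let $\cF$ contain $P(s)$ for the state of $(q_0,0)$. In addition, for each pair consisting of a position and a cell content that occur together in some state, let $\cF$ contain $P(s)$ for one such state with $z\ne0$. Such a state exists because a cell misses one of the $z_i$. This family can be computed in polynomial time.

Each step in the chain of a move is a crossover with one of these members. A swap is also a crossover: exchange the contents of the cells containing $L$, none of which contains $R$. Hence $\overline\cF$ contains the partition of every configuration in $\cS_0$.

\textsf{Step 5.} If $s,s'$ have ends in $\cS$, so does every state $s''\subset s\cup s'$.

We may assume that $s''$ has the position of $s$. Let $W$ be the set of variables in which the corresponding ends of $s''$ and $s$ differ. If $W=\emptyset$, then $s''=s$. Otherwise each cell meeting $W$ has the same content in $s''$ and $s'$.

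There are ends $y''$ of $s''$ and $y'$ of $s'$, at the same vertex, that agree on all cells meeting $W$. If both positions lie inside the same edge, take the two tails. If not, the two positions have at most one possible stamp in common, since the graph is simple. All these cells then carry that stamp, and we take the ends at that vertex.

The cells meeting $W$ cover $V$ unless $W=\{L\}$ or $W=\{R\}$. If they cover $V$, then $y''=y'\in\cS$. If $W=\{L\}$, then $y''$ agrees with $y'$ outside $R$, and with an end $y$ of $s$ outside $L$. So $y''$ is a swap of $y$ and $y'$, and lies in $\cS$. The case $W=\{R\}$ is symmetric.

\textsf{Step 6.} Conclusion.

By Steps 4 and 5, every member of $\overline\cF$ is $P(s)$ for a state with ends in $\cS$. In particular the complete partition does not occur. If $P(s_*)$ is a coarsening of $P(s)$, then all special labels are singletons of $P(s)$, so $s=s_*$. By Lemma \ref{lem:crossover}, the smallest extremal assignment containing $\cF$ assigns $P(s_*)$ if and only if $(q_*,0)$ is derivable. Thus part (2) is EXPTIME-hard.

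For part (1), let $Y$ consist of $a$ and all the $b_c$, and let $Y'$ consist of $a'$ and all the $b_c$. Add two partitions to $\cF$:
\begin{itemize}
\item $T$, with blocks $Y$, $U'\cup\{a'\}$, and the singletons of $U$;
\item $T'$, with blocks $Y'$, $U\cup\{a\}$, and the singletons of $U'$.
\end{itemize}
If $(q_*,0)$ is derivable, crossing with $P(s_*)$ breaks $Y$ in $T$ and $Y'$ in $T'$ into singletons. Crossing the two results along $U\cup Y$ gives the complete partition.

Suppose that $(q_*,0)$ is not derivable. Let $X$ be a nonempty proper union of blocks of $T$. After taking the complement, we may assume $X\subset U\cup Y$. If $X$ is a union of blocks of $P(s)$, it consists of special singletons, since all other blocks meet $U'$. Then $X=Y$ and $s=s_*$, which is excluded. If $X$ is a union of blocks of $T'$, it avoids $a'$, hence $Y'$, hence $Y$, hence $U\cup\{a\}$, so it is empty. The same reasoning applies to $T'$. No new crossovers arise, and an extremal assignment exists. Since EXPTIME is closed under complement, part (1) is EXPTIME-hard.
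\end{proof}

\section{Counting extremal assignments}\label{sec:count}

Call $X\subset[n]$ \emph{small} if $|X|<n/2$. A \emph{bisection} is a partition of $[n]$ into two \emph{halves} of size $n/2$. A tripartition is \emph{balanced} if its blocks are small. A \emph{splitting} of $X$ is a partition $X=C\sqcup D$ into two blocks, and it is assigned if $C|D|X^c\in\cT$. Each unbalanced tripartition is a splitting of exactly one small set or half. There are at most $2^n2^{n/2}=8^{n/2}$ of them, so
\[
b_n=3^n/6+O(8^{n/2}).
\]

A $4$-partition $F=A|B|C|D$ has three \emph{pairings}, $AB|CD$, $AC|BD$ and $AD|BC$. Each pairing gives two tripartitions, by merging one side or the other, and at least one of the two is unbalanced. By (Z3), for any one pairing, $F$ is assigned if and only if both of its tripartitions are.

\begin{proof}[Proof of Theorem \ref{thm:count} \textup{(2)} and \textup{(3)}]
For (3), take any set of types $\ty{\alpha,\beta,\gamma}$ whose label sets form balanced tripartitions. Neither side of any exchange rule holds for such a set, so it defines an extremal assignment. There are $\binom{g+2}2b_n$ such types, and $O(8^{n/2})$ other types. This proves (3).

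For (2), Corollary \ref{cor:isomorphic} below shows that $E_n$ is the number of equivalence classes. So we count the possible sets of assigned $4$-partitions.

Fix the unbalanced members of $\cT$, in at most $2^{8^{n/2}}$ ways. Suppose that this choice does not decide whether $F$ is assigned. Then each pairing of $F$ gives a balanced tripartition that is assigned exactly when $F$ is. These three tripartitions are distinct. Choose a maximal family of such $F$ with disjoint triples. It has at most $b_n/3$ members, and they decide all the others. Hence $\log_2E_n\le b_n/3+8^{n/2}$.

Conversely, take any set of balanced tripartitions $A|B|C$ of $[n-1]$, and let $\cF$ consist of the partitions $A|B|C|\{n\}$. Suppose that $X\subset[n-1]$ is a nonempty union of blocks of two members. The size of $X$ determines how many blocks it contains. So the two members agree inside $X$ or outside $X$, and $\cF$ is closed under crossovers. By Lemma \ref{lem:crossover}, $\cF$ is the set of assigned $4$-partitions of an extremal assignment. Hence $\log_2E_n\ge b_{n-1}=3^n/18+O(8^{n/2})$.
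\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} \textup{(1)}]
Let $\eta$ be the number of bisections, and put $r=2^{\lfloor n/2\rfloor-1}$, so that $e_n=r\eta$. Given $\cT$, let $\cD$ be the set of small sets with an assigned splitting. Let $\cH$ be the set of bisections in which both halves have an assigned splitting.

If $\cD=\cH=\emptyset$, the hypothesis of \eqref{eq:E} never holds. Every such $\cT$ is therefore extremal and assigns no $4$-partition. A half has $r-1$ splittings, so the number of such $\cT$ is
\[
N^0=2^{b_n}(2^r-1)^\eta=(1+o(1))\,2^{b_n+e_n}.
\]
For these, $\pi_Z$ is an isomorphism by Corollary \ref{cor:isomorphic}. It remains to show that there are $o(N^0)$ others. Fix $\cD$ and $\cH$, and let $n$ be large.

\textsf{Step 1.} A record that determines the unbalanced part.

Record all assigned splittings of the members of $\cD$, and of the halves of bisections outside $\cH$. For each bisection in $\cH$, record one assigned splitting of each half, and also all assigned splittings into two equal parts. The number of possible records is at most
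\[
\prod_{X\in\cD}2^{2^{|X|-1}}\cdot(2^r-1)^{\eta-|\cH|}\cdot2^{o(r)|\cH|}.
\]

The record and the balanced members of $\cT$ determine $\cT$. To see this, let $A|B$ be a splitting of one half of a bisection in $\cH$, with $|A|\ne|B|$. Let $C|D$ be the recorded splitting of the other half. Then $A|B$ is assigned if and only if $A|B|C|D$ is. One of the pairings $AC|BD$ and $BC|AD$ is not a bisection. Its two tripartitions are a splitting of a small set and a balanced tripartition, so both are known.

\textsf{Step 2.} Tied tripartitions.

Fix the record. Call a balanced tripartition $\tau$ \emph{tied} if one of its blocks has an assigned splitting such that the resulting $4$-partition $F$ has no pairing in $\cH$. Then $\tau$ is assigned if and only if $F$ is.

If some pairing of $F$ is a bisection, or has a small side whose splitting is not assigned, then $F$ is not assigned. Otherwise, merging the small side of each pairing gives three distinct tied tripartitions, each assigned exactly when $F$ is. Thus each tied tripartition is either excluded by the record or linked to two others. If there are $c$ tied tripartitions, there are at most $2^{b_n-2c/3}$ choices for the balanced part of $\cT$.

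\textsf{Step 3.} We have
\[
\frac23c\ \ge\sum_{X\in\cD}\bigl(2^{|X|-1}+2^{n/3}\bigr)-n^3|\cH|.
\]

Let each tied tripartition give weight $9/10$ to a largest block and $1/20$ to each of the other two. Fix $X\in\cD$ and an assigned splitting $C|D$ of $X$. A balanced tripartition $X|A|B$ is tied unless $AC|BD$ or $AD|BC$ lies in $\cH$. There are at most $|\cH|$ such exceptions, and all of them satisfy
\[
\{|A|,|B|\}=\{n/2-|C|,\ n/2-|D|\}.
\]

Suppose that $|X|\ge2n/5$. The set $X^c$ has at least $2^{|X|}-1$ splittings. All but a fraction $o(1)$ of them avoid the exceptional sizes and have both parts smaller than $X$. So $X$ receives weight at least $(0.9-o(1))2^{|X|}$.

Suppose that $4\le|X|<2n/5$. The two most nearly equal pairs of sizes $\{|A|,|B|\}$ both give balanced tripartitions, and one of the two is not exceptional. So $X$ receives at least $2^{3n/5}/(20n)$.

In both cases, two thirds of the weight exceeds $2^{|X|-1}+2^{n/3}$. Finally, if $|X|\le3$, the most nearly equal pair of sizes gives balanced tripartitions. So $X$ receives at least $2^{3n/5}/(20n)-|\cH|$. There are fewer than $n^3$ such sets, and the inequality follows.

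\textsf{Step 4.} Summation.

Put $\epsilon=2^{-2^{n/3}}$. By Steps 1--3, the number of $\cT$ with the given $\cD$ and $\cH$ is at most
\[
N^0\,\epsilon^{|\cD|}\left(\frac{2^{o(r)+n^3}}{2^r-1}\right)^{|\cH|}\le N^0\,\epsilon^{|\cD|+|\cH|}.
\]
The sum over all $(\cD,\cH)\ne(\emptyset,\emptyset)$ is at most $N^0\bigl((1+\epsilon)^{2^n}-1\bigr)=o(N^0)$.
\end{proof}

\section{Singularities of $\Mznb(Z)$}\label{sec:normal}

We use two known results.
\begin{itemize}
\item The moduli space $\Mb_{0,m}[\psi]$ is normal and Cohen--Macaulay \cite[Theorem B and its corollary]{PR24}. It is the open substack of $\cU_{0,m}$ on which the marked points are smooth and distinct, and every component has a marked point and at least three distinguished points.
\item Let $L_i$ be the cotangent line bundles on $\Mb_{0,m}$. If all $x_i\ge0$, then $\bigotimes L_i^{x_i}$ has no higher cohomology \cite[Proposition 1]{Pan97}.
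\end{itemize}

\begin{proposition}\label{prop:normal}
The stack $\cU_{0,n}$ is normal and Cohen--Macaulay. For every $Z$, the space $\Mznb(Z)$ is normal and $R\pi_{Z*}\cO=\cO$.
\end{proposition}

\begin{proof}
The forgetful maps $\Mb_{0,m}[\psi]\to\cU_{0,0}$ are smooth, because the marked points lie in the smooth locus. Together they are surjective, since we can mark three smooth points on each component. This proves the first assertion for $n=0$.

The map $\cU_{0,n+1}\to\cU_{0,n}$ is the universal curve. It is flat and its fibers are reduced curves, so its source is Cohen--Macaulay by induction. A point of codimension one lies either on the generic fiber, which is smooth, or at a generic point of a fiber over a point of codimension one. In both cases the map is smooth there and the base is regular. Serre's criterion gives normality. In particular $\pi_{Z*}\cO=\cO$.

Let $J$ be the ideal of $F_C$ in $\Mznb$. The smooth variety $F_C$ is a fiber of the projection from the closed stratum of $G_C$ to $\prod_E\Mb_{0,P_E}$. The conormal bundle of this stratum is the sum, over the edges of $G_C$, of the products of the two cotangent lines. Hence $J/J^2$ is an extension of trivial bundles and cotangent line bundles of the factors $\Mb_{0,P_x}$.

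Each $J^k/J^{k+1}=\mathrm{Sym}^k(J/J^2)$ therefore has a filtration whose quotients are exterior products of bundles $\bigotimes L_i^{x_i}$ with $x_i\ge0$. So it has no higher cohomology. The theorem on formal functions gives $R^i\pi_{Z*}\cO=0$ for $i>0$.
\end{proof}

\begin{corollary}\label{cor:isomorphic}
The identity of $\Mzn$ extends to an isomorphism $\Mznb(Z)\cong\Mznb(Z')$ if and only if $Z$ and $Z'$ are equivalent.
\end{corollary}

\begin{proof}
Equivalent assignments have isomorphic normalized models \cite[Proposition 3.16]{MSvAX18}, and the models are normal. Conversely, such an isomorphism shows that $\pi_Z$ and $\pi_{Z'}$ contract the same F-curves. Now apply Corollary \ref{cor:coarsen}.
\end{proof}

\section{Affine charts and toric embeddings}\label{sec:toric}

\subsection{Cuts and charts}

Let $\Lambda=\cO(\Mzn)^*/\CC^*$ be the lattice of units, and choose a multiplicative lift $m\mapsto\chi^m$. Each boundary divisor gives a vector $v_I\in\Lambda^\vee$, defined by $v_I(m)=\mathrm{ord}_{D_I}\chi^m$. Concretely, $\chi^m$ is a constant times $\prod_{i<j}(p_i-p_j)^{m_{ij}}$, where the exponents involving any one label sum to zero. Then $v_I(m)$ is the sum of the $m_{ij}$ over the pairs contained in $I$.

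\begin{definition}\label{def:cuts}
A \emph{cut} of a $Z$-stable curve $C$ is a set $I$, with $2\le|I|\le n-2$, that is a union of blocks of some $P_x$. Let $\Cut(C)$ be the set of cuts. Define
\[
\sigma_C=\sum_{I\in\Cut(C)}\mathbb{R}_{\ge0}\,v_I,\qquad
U_C=\Mznb(Z)\setminus\bigcup_{I\notin\Cut(C)}\pi_Z(D_I).
\]
\end{definition}

The divisor $D_I$ meets $F_C$ if and only if $I\in\Cut(C)$. So $U_C$ is an open neighborhood of $C$, and it consists of the curves $C'$ with $\Cut(C')\subset\Cut(C)$.

\begin{lemma}\label{lem:chart}
The preimage $\pi_Z^{-1}(U_C)$ is $W_C:=\Mznb\setminus\bigcup_{I\notin\Cut(C)}D_I$. The open substack $U_C\subset\cU_{0,n}$ is the same for all $Z$ for which $C$ is $Z$-stable.
\end{lemma}

\begin{proof}
Clearly $\pi_Z^{-1}(U_C)\subset W_C$. Let $G$ be the dual tree of a point of $W_C$, and identify edges with the subsets of labels that they cut off. Every cut of $C$ is compatible with the edges of $G_C$. So the edges of $G$ and $G_C$ together form a tree $G'$. This tree arises from $G_C$ by subdividing the vertices $x$.

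The set $Z(G')$ consists of the vertices over the points $x$, whatever $Z$ is. By (Z3), $Z(G)$ is also independent of $Z$. A connected component of $Z(G)$ has connected preimage in $Z(G')$, so its partition is a coarsening of some $P_x$. Hence all cuts of the contracted curve are cuts of $C$. Thus $\pi_Z(W_C)=U_C$, and this set does not depend on $Z$.
\end{proof}

\begin{lemma}\label{lem:noncut}
Suppose that $2\le|I|\le n-2$ and $I\notin\Cut(C)$. Then there is a component $E$ such that neither $I$ nor $I^c$ lies in a block of $P_E$.
\end{lemma}

\begin{proof}
Suppose not. Call a set \emph{mixed} if it meets both $I$ and $I^c$. Start at any distinguished point $x$. If $P_x$ has a mixed block, let $E$ be the component through $x$ that leads into that branch. Move to the distinguished point $x'\in E$ whose block in $P_E$ contains $I$ or $I^c$.

The labels that do not retract to $x$ form a mixed set, so $x'\ne x$. The branch at $x'$ through $E$ is not mixed, so the next step does not return along $E$. Since $C$ is a tree, the walk stops at a point $x$ for which no block of $P_x$ is mixed. Then $I$ is a cut, a contradiction.
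\end{proof}

\subsection{Assignments defined by triples}

A partition \emph{separates} a triple of labels if the three labels lie in different blocks. In a stable tree, each triple is separated by exactly one vertex, its \emph{median}. Medians are preserved by contractions. So for any nonempty set $T$ of triples, the vertices that are the median of no member of $T$ form an extremal assignment $Z_T$.

A curve is $Z_T$-stable if and only if each $t\in T$ is separated by $P_{E_t}$ for some component $E_t$, and every component is one of the $E_t$.

\begin{lemma}\label{lem:twocurves}
If $C$ and $C'$ are $Z$-stable, then both are $Z_T$-stable for some $T$.
\end{lemma}

\begin{proof}
Let $T$ consist of all triples whose medians in $G_C$ and in $G_{C'}$ are both components. By symmetry, it suffices to show that each component $E$ of $C$ separates a member of $T$.

By Corollary \ref{cor:coarsen}, $P_E$ has a $3$-block coarsening $Q$ that is not assigned. Regard its blocks as three colors. Let $S$ be the set of vertices of $G_{C'}$ that are medians of triples with three different colors.

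The set $S$ is connected. Let $u$ be an interior vertex of the path between two members of $S$. The two branches at $u$ along this path each contain at least two colors. The union of the other branches contains at least one color, and all three colors occur somewhere. By Hall's theorem we can choose three labels of different colors, one in each of these three sets. So $u\in S$.

Suppose that $S$ contains no component of $C'$. Then $S$ is a single vertex $x$, because such vertices are never adjacent. Any two labels of different colors extend to a triple with three colors, so they lie in different blocks of $P_x$. Thus $Q$ is a coarsening of the assigned partition $P_x$, a contradiction.
\end{proof}

Next we embed $Z_T$-stable curves in $(\PP^1)^T$. Trees of lines in such products were studied by Cartwright and Sturmfels \cite{CS10}. The basis used in Step 2 below follows Polishchuk's normal form for curves of genus zero \cite{Pol17}.

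\begin{proposition}\label{prop:triples}
The space $\Mznb(Z_T)$ has a closed embedding in a product of copies of $\PP^1$ and $\PP^3$, in which each homogeneous coordinate is either identically zero or nowhere zero on $\Mzn$.
\end{proposition}

\begin{proof}
On a reduced connected curve of genus zero, a line bundle is determined by its multidegree. If all degrees are nonnegative and their sum is $d$, the bundle is globally generated, with $h^0=d+1$ and $h^1=0$. Order each triple of $T$, and let $\cC\to S$ be a family of $Z_T$-stable curves.

\textsf{Step 1.} The morphism.

For $t=(a,b,c)\in T$ there is a unique morphism $\phi_t:\cC\to\PP^1$ with two properties. On each fiber it is the retraction onto $E_t$ followed by an isomorphism, and it sends the sections $p_a,p_b,p_c$ to $0,\infty,1$.

For existence, choose, \'etale locally on $S$, a section $o$ through a smooth point of $E_t$ in a given fiber. The linear system of $\cO(o)$ maps $\cC$ to a $\PP^1$-bundle. The three sections have disjoint images near the given fiber, so they trivialize this bundle. For uniqueness, two such maps pull back $\cO(1)$ to bundles of the same multidegree, and these are isomorphic locally on $S$. The maps then differ by an automorphism of $\PP^1_S$ fixing $0,\infty,1$. Hence the local maps glue.

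For $s\ne t$, the image of a fiber under $(\phi_s,\phi_t)$ is a curve of bidegree $(1,1)$. It is smooth if $E_s=E_t$, and it is a union of two rulings otherwise. So the four-dimensional space of $(1,1)$-forms maps onto the three-dimensional space of sections of $(\phi_s,\phi_t)^*\cO(1,1)$ on that fiber. By cohomology and base change, the kernel is a line subbundle over $S$. It defines a morphism $q_{st}:S\to\PP^3$. Let $\Phi$ be the morphism on $\Mznb(Z_T)$ whose components are all the $q_{st}$ and all the $\phi_t(p_i)$.

\textsf{Step 2.} The map $(\phi_t)_t$ identifies $\cC$ with the subscheme of $(\PP^1)^T\times S$ cut out by the forms $q_{st}$.

Since $\cC$ is proper and flat over $S$, it suffices to check this on a geometric fiber $C$, near any given point of $(\PP^1)^T$. Choose new affine coordinates $x_t$ on the factors, with general points at infinity. Then the given point lies in $\mathbb{A}^T$, and the poles of the $x_t$ on $C$ are distinct smooth points $o_t$.

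The curve $C^\circ=C\setminus\{o_t\}_t$ is affine. By subtracting polar parts we see that $1$ and the powers $x_t^k$, $k\ge1$, form a basis of $\cO(C^\circ)$. Since $o_s\ne o_t$, the coefficient of $x_sx_t$ in $q_{st}$ is nonzero. So the same elements span $\CC[x_t:t\in T]/(q_{st})$. This ring therefore maps isomorphically onto $\cO(C^\circ)$.

\textsf{Step 3.} Conclusion.

By Step 2, a family and its sections can be recovered from its image under $\Phi$. So $\Phi$ is a proper monomorphism, and hence a closed embedding.

On $\Mzn$, a coordinate of $\phi_t(p_i)$ vanishes only if $i$ is one of the first two labels of $t$, and then it vanishes identically. The coefficients of $q_{st}$ are its values at the four points of $\{0,\infty\}^2$. Such a value is zero at a point of $\Mzn$ exactly when the corresponding labels of $s$ and $t$ are equal. This condition does not depend on the point.
\end{proof}

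\subsection{The fan}

\begin{proof}[Proof of Theorem \ref{thm:variety}]
Let $C,C'\in\Mznb(Z)$, and choose $T$ as in Lemma \ref{lem:twocurves}. By Lemma \ref{lem:chart}, $U_C\cup U_{C'}$ is also open in the projective variety $\Mznb(Z_T)$. So $C$ and $C'$ have a common affine open neighborhood. With Proposition \ref{prop:normal}, this proves (1).

For (2), let $H$ be the restriction of $\cO(1,\dots,1)$ to $\Mznb(Z_T)$.

\textsf{Step 1.} There is a form $s_C$ of some degree $k>0$ in the Segre coordinates whose nonvanishing locus on $\Mznb(Z_T)$ is $U_C$.

Let $I\notin\Cut(C)$, and take $E=E_t$ as in Lemma \ref{lem:noncut}. Choose $a,c\in I$ in different blocks of $P_E$, and $b,d\in I^c$ in different blocks of $P_E$. The form
\[
\det\bigl(\phi_t(p_a),\phi_t(p_c)\bigr)\cdot\det\bigl(\phi_t(p_b),\phi_t(p_d)\bigr)
\]
is nonzero at $C$ and at every point of $\Mzn$. It vanishes on the image of $D_I$, because $\phi_t$ collapses one of the two components of a general member of $D_I$. Multiply it by one coordinate of each remaining factor, chosen to be nonzero at $C$. This gives a section $s_I$ of $H$ with the same properties.

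Let $s_C$ be the product of all the $s_I$ and of one Segre coordinate that is nonzero at $C$. The zero divisor of its pullback to $\Mznb$ lies in the boundary, misses $F_C$, and contains every $D_I$ with $I\notin\Cut(C)$. Its complement is therefore $W_C$, and the claim follows from Lemma \ref{lem:chart}.

\textsf{Step 2.} The cones form a fan.

Replacing $s_C$ and $s_{C'}$ by powers, we may assume that they have the same degree. Then $s_{C'}/s_C$ is a unit on $\Mzn$, say a constant times $\chi^m$. By Step 1,
\[
v_I(m)\ \begin{cases}>0,& I\in\Cut(C)\setminus\Cut(C'),\\=0,& I\in\Cut(C)\cap\Cut(C'),\\<0,& I\in\Cut(C')\setminus\Cut(C).\end{cases}
\]
So $\sigma_C\cap\sigma_{C'}$ is a face of both cones. Taking $C'\in\Mzn$, which has no cuts, shows that $\sigma_C$ is strongly convex.

\textsf{Step 3.} The embedding.

By Step 1, $U_C$ is affine, and its coordinate ring is generated by the quotients of Segre monomials of degree $k$ by $s_C$. By Proposition \ref{prop:triples}, each of these is a constant times some $\chi^{m'}$. By normality and Lemma \ref{lem:chart}, $\chi^{m'}$ is regular on $U_C$ if and only if it is regular on $W_C$. This holds if and only if $m'\in\sigma_C^\vee$. We obtain closed embeddings
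\[
U_C\hookrightarrow\mathrm{Spec}\,\CC[\sigma_C^\vee\cap\Lambda].
\]
They agree on $\Mzn$, so they glue to a morphism $\Mznb(Z)\to X(\Sigma_Z)$.

Suppose that $C'$ maps into the chart of $\sigma_C$. The element $m$ of Step 2 lies in $\sigma_C^\vee$, so $\chi^m$ is regular at $C'$. It then has no pole along $D_I$ for $I\in\Cut(C')$. This forces $\Cut(C')\subset\Cut(C)$. So the preimage of the chart is exactly $U_C$, and the morphism is a closed embedding.
\end{proof}

\section{Projectivity}\label{sec:projective}

\begin{proof}[Proof of Theorem \ref{thm:projective}]
Suppose that $\Mznb(Z)$ is projective, and let $L$ be the pullback of an ample class to $\Mznb$. Then $L$ has degree zero on the contracted F-curves and positive degree on all the others.

It follows that an F-curve is contracted if and only if its class lies in the span of the contracted ones. So this span determines the model, by Corollary \ref{cor:isomorphic}. Its dimension is less than $2^{n-1}$, and there are fewer than $4^n$ classes of F-curves. Hence there are at most $(4^n)^{2^{n-1}}=2^{n2^n}$ projective models. With Theorem \ref{thm:count}, this proves (2).

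For (1), sufficiency is \cite[Corollary 7.13]{MSvAX18}. Let $Z$ be smooth with projective model, and assume $n\ge4$. Let $\cK$ consist of the singletons and the label sets of assigned tails. No two members of $\cK$ cover $[n]$, by \cite[Lemma 7.6]{MSvAX18}. It suffices to find positive rational numbers $a_i$ such that $a(I)<a(I^c)$ for all $I\in\cK$, where $a(I)=\sum_{i\in I}a_i$. After rescaling so that $\max_{I\in\cK}a(I)=1$, these are weight data whose assignment contains $Z$.

\textsf{Step 1.} The weights.

Write $L=\sum f(I)D_I$, with one term for each pair $\{I,I^c\}$ and with $f(I)=f(I^c)$. Put $f=0$ on singletons and their complements. By \cite[Lemma 4.3]{KM13},
\[
L\cdot F_{A,B,C,D}=f(AB)+f(AC)+f(BC)-f(A)-f(B)-f(C)-f(ABC).
\]
The right side does not change if we add to $f$ a function $\sum_{i\in I,\,j\notin I}w_{ij}$ with $w_{ij}=w_{ji}$. Taking $w_{ij}=f(\{i,j\})/2$, we may assume that $f(\{i,j\})=f(\{i\})+f(\{j\})$ for all pairs. Put $a_i=f(\{i\})$ and $h(I)=a(I)-f(I)$ for $\emptyset\ne I\ne[n]$. Then $h$ vanishes on sets of size at most two, and
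\begin{equation}\label{eq:h}
a(I^c)-a(I)=h(I^c)-h(I).
\end{equation}

\textsf{Step 2.} The sign of $h$.

For disjoint nonempty sets $A,B$ with $AB\ne[n]$, put $u(A,B)=h(AB)-h(A)-h(B)$. The intersection formula becomes
\[
u(A,BC)=u(A,B)+u(A,C)+L\cdot F_{A,B,C,D}.
\]
Induction starting from singletons gives $u\ge0$. Hence $h$ is nonnegative and nondecreasing, and $h(I)\ge L\cdot F_{A,B,C,D}$ whenever $ABC\subset I$. The same induction gives $h(I)=0$ if all these F-curves are contracted. By Corollary \ref{cor:coarsen}, $h(I)=0$ for $I\in\cK$, and $h(I)>0$ for $I\notin\cK$ with $|I|\ge3$.

\textsf{Step 3.} The inequalities.

For $i\ne j$, equation \eqref{eq:h} gives
\[
2a_i=h([n]\setminus\{j\})-h([n]\setminus\{i,j\})\ge0.
\]
For $I\in\cK$ it gives $a(I^c)-a(I)=h(I^c)\ge0$. Since $I^c\notin\cK$, this inequality is strict unless $|I^c|=2$.

The pairs whose complements lie in $\cK$ intersect one another, so they form a star or a triangle. Add a small positive rational number to the weight of the center of the star, or to the three weights of the triangle. Now all the inequalities are strict. Finally, add a much smaller positive rational number to every weight.
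\end{proof}

\end{document}
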